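\documentclass[reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{subsection}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem*{repA}{Theorem~\ref{thm:cube}}
\newtheorem*{repB}{Theorem~\ref{thm:implicit}}
\newtheorem*{repC}{Theorem~\ref{thm:truncated}}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{construction}[equation]{Construction}
\newtheorem{remark}[equation]{Remark}
\def\SS{\mathcal S}\def\TT{\mathcal T}\def\XX{\mathcal X}\def\YY{\mathcal Y}
\def\ZZ{\mathcal Z}\def\WW{\mathcal W}\def\LL{\mathcal L}\def\VV{\mathcal V}
\def\DD{\mathcal D}\def\Q{\mathbb Q}\def\Z{\mathbb Z}
\DeclareMathOperator{\Sh}{Sh}\DeclareMathOperator{\Fun}{Fun}
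\DeclareMathOperator{\map}{map}\DeclareMathOperator{\Sys}{Sys}
\DeclareMathOperator{\Fam}{Fam}\DeclareMathOperator{\Free}{Free}
\DeclareMathOperator{\Mon}{Mon}\DeclareMathOperator{\LMod}{LMod}
\DeclareMathOperator{\End}{End}\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator*{\colim}{colim}

\title{Monomorphisms and descent in higher topos theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
We show that the Joyal--Tierney descent theorem for open surjections does not extend to $\infty$-topoi, even for morphisms that remain surjective after every base change, and even for hyperconnected morphisms. Both counterexamples come from a monomorphism of $\infty$-topoi whose domain is not generated by its codomain under colimits, finite limits and subobjects. Thus higher geometric logic has objects that are implicitly but not explicitly definable. We also prove that this cannot happen for truncated objects.
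\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

\subsection*{Motivation}
Joyal and Tierney proved that every open surjection of Grothendieck $1$-topoi is of effective descent~\cite{JT}. In particular, this holds for \emph{hyperconnected} morphisms, those whose inverse image is fully faithful with image closed under subobjects. One consequence is that every monomorphism of $1$-topoi is localic. Indeed, its hyperconnected part is both a monomorphism and of effective descent, hence an equivalence.

This consequence is a definability theorem. A geometric morphism $f\colon\XX\to\YY$ describes extra structure on the models of the theory classified by $\YY$. It is a monomorphism precisely if this structure is unique whenever it exists. The theorem says that the sorts involved can then be constructed from the old sorts and from new predicates on them.

It is natural to ask whether these results hold for $\infty$-topoi. The most naive form of the descent theorem already runs into the non-convergence of Postnikov towers, as in~\cite[Example~2.1.30]{MV}. But open surjections of $1$-topoi are stable under base change, so a fair analogue should assume this stability. There are thus three questions.
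\begin{enumerate}
\item Is a morphism of effective descent if all of its base changes are open surjections?
\item Is every hyperconnected morphism of effective descent?
\item If $f\colon\XX\to\YY$ is a monomorphism, is $\XX$ generated by the image of $f^*$ under colimits, finite limits and subobjects?
\end{enumerate}
In this article we answer all three in the negative.

\subsection*{Main results}
The first question has a counterexample over a compact metric space.

\begin{repA}
Let $K$ be the Hilbert cube. There is a geometric morphism $g\colon\XX'\to\Sh(K)$ such that
\begin{enumerate}
\item every base change of $g$ has conservative inverse image;
\item every base change of $g$ induces an equivalence on hypercompletions;
\item $g$ is a monomorphism but not an equivalence.
\end{enumerate}
In particular, every base change of $g$ is an open surjection, and $g$ is not of effective descent.
\end{repA}

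For a geometric morphism $f\colon\XX\to\YY$, let $\Def(f)\subset\XX$ be the smallest full subcategory that contains the image of $f^*$ and is closed under small colimits, finite limits and subobjects. The other two questions are answered as follows.

\begin{repB}
There is a monomorphism $f\colon\XX\to\YY$ of $\infty$-topoi with $\Def(f)\neq\XX$, where both $\XX$ and $\YY$ have the $\infty$-topos of spaces as their hypercompletion. Moreover, there is a hyperconnected morphism $h\colon\XX\to\WW$ that is not of effective descent.
\end{repB}

The failure of definability is invisible at every finite level of truncation.

\begin{repC}
Let $f\colon\XX\to\YY$ be a monomorphism of $\infty$-topoi. If $E\in\XX$ admits an $n$-truncated map to $f^*c$ for some $c\in\YY$ and some $n<\infty$, then $E\in\Def(f)$.
\end{repC}

The morphism $f$ in Theorem~\ref{thm:implicit} is easy to describe. The $\infty$-topos $\XX$ classifies families of pointed connected objects $F(a,b)$, indexed by rational numbers $a<b$, with coherent equivalences $F(a,c)\wedge F(c,b)\simeq F(a,b)$. Colour the rationals with two dense colours $0$ and $1$. Then $f$ forgets those $F(a,b)$ for which $a$ has colour $1$ and $b$ has colour $0$. A zigzag argument shows that the forgotten objects are determined by the others. To see that they cannot be constructed from the others, we find a model in graded Lie algebras in which only the forgotten objects have negative weight. The morphism in Theorem~\ref{thm:cube} is a base change of $f$.

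\subsection*{Related work}
For the $1$-categorical theory we refer to~\cite{JT} and~\cite{Joh}. Our zigzag argument is of the kind introduced by Isbell~\cite{Isb}. The morphism $f$ is analogous to Lazard's non-surjective epimorphism of zero-dimensional local rings~\cite{Laz}, with $\infty$-connected objects in place of nilpotent elements. The criterion in Lemma~\ref{lem:epi} is the homotopical form of the criterion for lax epimorphisms in~\cite{AESV}.

The sheaves that we use on the Hilbert cube are an unstable variant of Lurie's example of a non-hypercomplete $\infty$-topos~\cite[\S~6.5.4]{HTT}. The Lie algebra model uses Joyal's notion of a locus and a theorem of Hoyois~\cite{Hoy}, and the computations in it are unbounded versions of familiar ones from rational homotopy theory~\cite{Qui}. Theorem~\ref{thm:truncated} relies on Martini and Wolf's description of fibre products of $\infty$-topoi as internal tensor products~\cite{MWp}.

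\section{Background on \texorpdfstring{$\infty$}{infinity}-topoi}
This section fixes terminology and records the one fact about fibre products that we need.

\subsection{Conventions and notation}
We write $\SS$ for the $\infty$-topos of spaces. Limits and mapping spaces of $\infty$-topoi refer to geometric morphisms. All small limits of $\infty$-topoi exist~\cite[\S~6.3.4]{HTT}. An \emph{algebraic morphism} is a left exact functor that preserves small colimits. Hypercompletion is right adjoint to the inclusion of hypercomplete $\infty$-topoi~\cite[Proposition~6.5.2.13]{HTT}.

A map is \emph{$n$-connected} if it is left orthogonal to the $n$-truncated maps. The $(-1)$-connected maps are the effective epimorphisms, which we call \emph{covers}. We use the standard estimates for an $m$-connected object $A$ and an $n$-connected object $B$ of an $\infty$-topos: the join $A\sqcup_{A\times B}B$ is $(m+n+2)$-connected, and if both are pointed then $A\wedge B$ is $(m+n+1)$-connected. Both follow from the connectivity of pushout products, see~\cite{ABFJ}.

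\subsection{Monomorphisms and descent}
Let $f\colon\XX\to\YY$ be a geometric morphism. It is a \emph{monomorphism} if $\XX\to\XX\times_\YY\XX$ is an equivalence. Equivalently, $\map(\TT,\XX)\to\map(\TT,\YY)$ is an inclusion of components for every $\infty$-topos $\TT$. It is \emph{of effective descent} if $\YY$ is the colimit of the \v Cech nerve of $f$. It is a \emph{surjection} if $f^*$ is conservative. It is \emph{open} if the maps $\operatorname{Sub}(c)\to\operatorname{Sub}(f^*c)$ have left adjoints that are compatible with base change in $c\in\YY$. If $f$ induces an equivalence on hypercompletions, these maps are bijective, so $f$ is open.

\begin{remark}\label{rem:mono}
The \v Cech nerve of a monomorphism is constant. A monomorphism of effective descent is therefore an equivalence. So is a monomorphism that has a section.
\end{remark}

\subsection{Fibre products}
Let $f_k\colon\XX_k\to\YY$ be geometric morphisms for $k=1,2$, and let $p_k$ be the projections from $\XX_1\times_\YY\XX_2$. Given $c\in\YY$ and maps $a\to f_1^*c$ and $b\to f_2^*c$, we call the fibre product of $p_1^*a$ and $p_2^*b$ over the inverse image of $c$ a \emph{box}.

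\begin{proposition}[Martini--Wolf]\label{prop:boxes}
Every object of $\XX_1\times_\YY\XX_2$ is covered by a small coproduct of boxes.
\end{proposition}
\begin{proof}
By~\cite{MWp}, $\infty$-topoi over $\YY$ are equivalent to topoi internal to $\YY$, and the product of two internal topoi is the tensor product of the underlying presentable $\YY$-categories. This tensor product is a localisation of the internal presheaves on a product of small generating subcategories. By the co-Yoneda lemma~\cite[\S~6.1]{MWc}, each of its objects is thus an internal colimit of pure tensors. By the decomposition of internal colimits in~\cite[\S~4.7]{MWc}, it is an ordinary colimit of $c$-indexed coproducts of pure tensors, for varying $c\in\YY$. These coproducts are the boxes.
\end{proof}

\section{Definability of truncated objects}
In this section we prove the positive result. Throughout, $f\colon\XX\to\YY$ is a monomorphism.

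\subsection{Covers by highly connected objects}
\begin{theorem}\label{thm:truncated}
If $E\in\XX$ admits an $n$-truncated map to $f^*c$ for some $c\in\YY$ and some $n<\infty$, then $E\in\Def(f)$.
\end{theorem}

We deduce this from a statement about arbitrary objects.

\begin{lemma}\label{lem:covers}
For every $n\geq-1$ and every map $E\to f^*c$ there are a small family of maps $c_i\to c$, subobjects $U_i\subset f^*c_i$, $n$-connected maps $A_i\to U_i$, and a cover $\bigsqcup_iA_i\to E$ over $f^*c$.
\end{lemma}
\begin{proof}
For $n=-1$, factor $E\to f^*c$ through its image. Suppose that the claim holds for $n$ and all maps $E\to f^*c$. Since monomorphisms are stable under base change, in proving it for $n+1$ we may replace $\YY$ by $\YY_{/c}$ and assume $c=1$.

As $f$ is a monomorphism, we have $\XX_{/E}\times_\YY\XX_{/E}\simeq\XX_{/E\times E}$. Apply Proposition~\ref{prop:boxes} to the diagonal $E\to E\times E$. We obtain a cover of $E$ by objects $a\times_{f^*d}b$, where $a$ and $b$ map to $E$ and where both composites
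\[
a\times_{f^*d}b\to a\to E,\qquad a\times_{f^*d}b\to b\to E
\]
are identified with the covering map.

By induction, $a$ is covered over $f^*d$ by objects $A$ that are $n$-connected over some $U\subset f^*d'$. Likewise, $b$ is covered over $f^*d$ by objects $B$ that are $n$-connected over some $V\subset f^*d''$. The objects $A\times_{f^*d}B$ then cover $E$. For each of them set
\[
W=U\times_{f^*d}V\subset f^*(d'\times_dd''),\qquad A_W=A\times_{f^*d}V,\qquad B_W=U\times_{f^*d}B.
\]
Both $A_W$ and $B_W$ are $n$-connected over $W$. They map to $E$ through $a$ and $b$, and the two maps are identified on $A_W\times_WB_W\simeq A\times_{f^*d}B$. Hence $A\times_{f^*d}B\to E$ factors through the join of $A_W$ and $B_W$ over $W$. This join is $(2n+2)$-connected over $W$, and $2n+2\geq n+1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:truncated}]
We use induction on $n$. The case $n\leq-1$ holds by definition. Let $n\geq0$ and choose data as in Lemma~\ref{lem:covers}. By orthogonality, each map $A_i\to E$ factors through $U_i$ over $f^*c$. Thus $E$ is covered by the subobject $U=\bigsqcup_iU_i$ of $f^*c'$, where $c'=\bigsqcup_ic_i$. Each term $U\times_E\dots\times_EU$ of the \v Cech nerve of this cover is $(n-1)$-truncated over $f^*(c'\times_c\dots\times_cc')$, so it lies in $\Def(f)$. The same is then true of the colimit $E$.
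\end{proof}

\begin{corollary}
If $\XX$ is generated under colimits by truncated objects, then $\Def(f)=\XX$.\qed
\end{corollary}

\section{Multiplicative systems}
In \S~\ref{sec:systems} we attach an $\infty$-topos to every poset. In \S~\ref{sec:zigzag} we find a map of posets for which the resulting geometric morphism is a monomorphism.

\subsection{Definitions and basic properties}\label{sec:systems}
For an $\infty$-topos $\TT$, let $M(\TT)$ be the (large) space of pointed objects of $\TT$. It is an $\mathbb E_\infty$-monoid under the smash product, naturally with respect to algebraic morphisms. Let $B_\bullet M(\TT)$ be its simplicial bar construction.

\begin{definition}
Let $P$ be a small poset. A \emph{$P$-system} in $\TT$ is a map of simplicial spaces $F\colon N(P)\to B_\bullet M(\TT)$ such that the pointed object $F(a,b)$ is $0$-connected whenever $a<b$. We denote the space of $P$-systems by $\Sys_P(\TT)$.
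\end{definition}

\begin{proposition}
There is an $\infty$-topos $\SS[P]$ with a natural equivalence $\map(\TT,\SS[P])\simeq\Sys_P(\TT)$.
\end{proposition}
\begin{proof}
Pointed objects are classified by the $\infty$-topos of functors from finite pointed spaces to $\SS$. Pointed $0$-connected objects are classified by the subtopos on which the base point is a cover. Now $\Sys_P(\TT)$ is the limit, over all simplices $a_0\leq\dots\leq a_n$ of $N(P)$, of the subspace of $M(\TT)^n$ on which the $k$th entry is $0$-connected whenever $a_{k-1}<a_k$. Thus $\Sys_P$ is a small limit of representable functors.
\end{proof}

Systems on the linear order $\Q$ can be constructed without any attention to coherence.

\begin{lemma}\label{lem:existence}
Suppose given pointed $0$-connected objects $F(a,b)\in\TT$ for all rational $a<b$, such that $F(a,c)\wedge F(c,b)$ is equivalent to $F(a,b)$ whenever $a<c<b$. Then there is a $\Q$-system with these values.
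\end{lemma}
\begin{proof}
Write $\Q$ as an increasing union of non-empty finite subsets $T_n$, so that $\Sys_\Q(\TT)\simeq\lim_n\Sys_{T_n}(\TT)$. Since $N(T_n)$ is a simplex, a $T_n$-system amounts to its values on consecutive pairs. The given objects therefore determine a component $C_n\subset\Sys_{T_n}(\TT)$. By assumption, restriction carries $C_{n+1}$ into $C_n$. A tower of non-empty connected spaces has non-empty limit, and any point of $\lim_nC_n$ is as required.
\end{proof}

\subsection{A monomorphism of \texorpdfstring{$\infty$}{infinity}-topoi}\label{sec:zigzag}
Fix a function $\chi\colon\Q\to\{0,1\}$ both of whose fibres are dense. From now on, $P$ denotes the set $\Q$ with the partial order
\[
a\preceq b\quad\Longleftrightarrow\quad a\leq b\ \text{ and }\ \chi(a)\leq\chi(b).
\]
The identity of the underlying set is a monotone map $i\colon P\to\Q$. Put $\XX=\SS[\Q]$ and $\YY=\SS[P]$. Restriction of systems along $i$ defines a geometric morphism $f\colon\XX\to\YY$.

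\begin{proposition}\label{prop:mono}
The morphism $f$ is a monomorphism. The hypercompletions of $\XX$ and $\YY$ are equivalent to $\SS$, and every base change of $f$ induces an equivalence on hypercompletions.
\end{proposition}

The first assertion rests on the following lemma.

\begin{lemma}\label{lem:epi}
For every $\infty$-category $\DD$, the functor $i^*\colon\Fun(\Q,\DD)\to\Fun(P,\DD)$ is fully faithful.
\end{lemma}
\begin{proof}
By the Yoneda embedding, applied in a sufficiently large universe, we may assume $\DD=\SS$. We must show that the counit $i_!i^*\to\mathrm{id}$ is an equivalence. Both functors preserve colimits, so it suffices to treat the corepresentable functors $\map_\Q(a,-)$. The value of $i_!i^*\map_\Q(a,-)$ at $b$ is the classifying space of the subposet
\[
I=\{c\in P\mid a\leq c\leq b\}
\]
of $P$. This is empty for $b<a$ and a point for $a=b$. It remains to show that it is contractible for $a<b$.

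The element $b$ is maximal in $I$. Hence $|I|$ is obtained from $|I\setminus\{b\}|$ by attaching a cone along the classifying space of
\[
J=\{c\in P\mid a\leq c<b,\ \chi(c)\leq\chi(b)\}.
\]
A finite subset of $I\setminus\{b\}$ is bounded above by any element of colour $1$ sufficiently close to $b$. A finite subset of $J$ is bounded above in $J$ by any element of colour $\chi(b)$ sufficiently close to $b$. Such elements exist by density. Both posets are therefore filtered, so $|I|$ is contractible.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:mono}]
Let $\TT$ be an $\infty$-topos and let $\DD$ be the $\infty$-category with one object and endomorphism monoid $M(\TT)$. A map $N(P)\to B_\bullet M(\TT)$ is a functor $P\to\DD$ together with an identification of its restriction to the underlying set of $P$ with the constant map. The same holds for $\Q$. Since $i$ is bijective on objects, the map
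\[
\map(N(\Q),B_\bullet M(\TT))\to\map(N(P),B_\bullet M(\TT))
\]
is a base change of $\map(\Q,\DD)\to\map(P,\DD)$. By Lemma~\ref{lem:epi}, it is an inclusion of components. The spaces of systems are unions of components on both sides, so $\Sys_\Q(\TT)\to\Sys_P(\TT)$ is an inclusion of components as well.

In both $P$ and $\Q$, every strict inequality can be refined to arbitrarily long chains. In $P$ one inserts elements of the same colour as the smaller endpoint. The value of a system on a strict inequality is therefore a smash product of arbitrarily many $0$-connected objects, hence $\infty$-connected. If $\TT$ is hypercomplete, all these values are final, and both $\Sys_\Q(\TT)$ and $\Sys_P(\TT)$ are contractible. Thus $\XX$ and $\YY$ have hypercompletion $\SS$. It also follows that every base change of $f$ is inverted by $\map(\TT,-)$ for hypercomplete $\TT$, which gives the last assertion.
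\end{proof}

\begin{remark}
The first step of the uniqueness statement can be seen directly. Let $F$ and $F'$ be $\Q$-systems that agree on $P$, and let $a<b$ have colours $1$ and $0$. Choose $a<c<d<b$ with $\chi(c)=0$ and $\chi(d)=1$. Then $a\preceq d$, $c\preceq d$ and $c\preceq b$, so that
\[
F(a,b)\simeq F(a,d)\wedge F(d,b)\simeq F'(a,c)\wedge F(c,d)\wedge F(d,b)\simeq F'(a,c)\wedge F(c,b)\simeq F'(a,b).
\]
\end{remark}

\section{Failure of definability and of descent}
We now evaluate $f$ on two systems. The first, in \S~\ref{sec:Lie}, takes values in Lie algebras. The second, in \S~\ref{sec:cube}, takes values in sheaves on the Hilbert cube.

\subsection{An object that is not explicitly definable}\label{sec:Lie}
\begin{theorem}\label{thm:implicit}
The monomorphism $f\colon\XX\to\YY$ of Proposition~\ref{prop:mono} satisfies $\Def(f)\neq\XX$. Moreover, there is a hyperconnected morphism $h\colon\XX\to\WW$ that is not of effective descent.
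\end{theorem}

We use the following model, which is constructed in Appendix~\ref{app:Lie}.

\begin{proposition}\label{prop:model}
There are a fully faithful algebraic morphism of $\infty$-topoi $\ZZ_+\hookrightarrow\ZZ$ whose image is closed under subobjects, and pointed $\infty$-connected objects $S(k)\in\ZZ$ for $k\in\Z$, such that
\begin{enumerate}
\item $S(k)\wedge S(l)\simeq S(k+l)$ for all $k$ and $l$;
\item $S(k)\in\ZZ_+$ if and only if $k\geq0$.
\end{enumerate}
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:implicit}]
By Lemma~\ref{lem:existence}, there is a $\Q$-system in $\ZZ$ with values $S(\chi(b)-\chi(a))$. Let $z^*\colon\XX\to\ZZ$ be the corresponding algebraic morphism, and let $\WW\subset\XX$ be the preimage of $\ZZ_+$. As a pullback along algebraic morphisms, $\WW$ is an $\infty$-topos and its inclusion $h^*\colon\WW\to\XX$ is algebraic~\cite[Proposition~6.3.2.3]{HTT}. Since $z^*$ preserves monomorphisms, $\WW$ is closed under subobjects. Thus $h$ is hyperconnected.

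The restriction of our system to $P$ takes values in $\ZZ_+$. Hence $z^*f^*$ factors through $\ZZ_+$, and $f^*$ factors through $\WW$. Consequently $\Def(f)\subset\WW$. On the other hand, choose $a<b$ with $\chi(a)=1$ and $\chi(b)=0$. The value of the universal $\Q$-system at $(a,b)$ is carried by $z^*$ to $S(-1)$, so it does not lie in $\WW$. This proves the first assertion.

Since $f$ factors through $h$, the \v Cech nerve of $h$ maps to that of $f$, by the identity in degree zero. The latter nerve is constant with value $\XX$. If $h$ were of effective descent, passing to colimits would yield a morphism $r\colon\WW\to\XX$ with $rh\simeq\mathrm{id}$. Then $h^*$ would be essentially surjective, contradicting $\WW\neq\XX$.
\end{proof}

\subsection{An open surjection onto the Hilbert cube}\label{sec:cube}
\begin{theorem}\label{thm:cube}
Let $K$ be the Hilbert cube. There is a geometric morphism $g\colon\XX'\to\Sh(K)$ such that
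\begin{enumerate}
\item every base change of $g$ has conservative inverse image;
\item every base change of $g$ induces an equivalence on hypercompletions;
\item $g$ is a monomorphism but not an equivalence.
\end{enumerate}
In particular, every base change of $g$ is an open surjection, and $g$ is not of effective descent.
\end{theorem}

We will produce a $P$-system that extends to $\Q$ over a face of the cube and over its complement, but not over the whole cube. This takes two preparations.

\begin{lemma}\label{lem:cube}
There is a $\Q$-system $F$ in $\Sh(K)$ such that $F(a,b)$ is not final for any $a<b$.
\end{lemma}
\begin{proof}
Choose a countable dense set $D\subset\mathbb R\setminus\Q$ and write $K=[0,1]^D$. Let $A$ be the extension by zero to $[0,1]$ of the constant sheaf $\Z$ on $(0,1)$. Then $H^1([0,1];A)=H^1([0,1],\{0,1\};\Z)\cong\Z$. For $d\in D$, let $A_d$ be the pullback of $A$ along the $d$th projection, and let $E_d\in\Sh(K)$ be the Eilenberg--MacLane object of $A_d$ in degree $1$. A generator of $H^1([0,1];A)$ determines a pointed map $s_d\colon S^0\to E_d$.

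For $J\subset D$ put
\[
E_J=\colim_{T\subset J\text{ finite}}\ \bigwedge_{d\in T}E_d,
\]
with transition maps given by the $s_d$. This object is $0$-connected if $J$ is non-empty. As the smash product preserves colimits in each variable, $E_{J\sqcup J'}\simeq E_J\wedge E_{J'}$. Lemma~\ref{lem:existence} therefore gives a system with $F(a,b)\simeq E_{D\cap(a,b)}$.

It remains to show that the canonical map $S^0\to E_J$ is not null. Global sections on a compact Hausdorff space preserve filtered colimits~\cite[\S~7.3.4 and Remark~7.3.1.5]{HTT}. If the map were null, then $\bigwedge_{d\in T}s_d$ would thus be null for some finite non-empty $T$. The cup product of the classes $s_d$ in $H^{|T|}(K;\bigotimes_{d\in T}A_d)$ would then vanish. But its restriction to a face $[0,1]^T\subset K$ generates $H^{|T|}([0,1]^T,\partial[0,1]^T;\Z)\cong\Z$.
\end{proof}

\begin{construction}\label{constr:twist}
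Let $F$ be a $P$-system in $\TT$ and let $e\in\TT$ be any pointed object. The function $\chi$ is monotone on $P$, so we obtain a map
\[
N(P)\xrightarrow{\ \chi\ }\Delta^1\xrightarrow{\ e\ }B_\bullet M(\TT).
\]
Since $M(\TT)$ is commutative, we may multiply $F$ by this map. The result is a $P$-system $F^e$ whose value at $a\preceq b$ is $F(a,b)$ if $\chi(a)=\chi(b)$, and $e\wedge F(a,b)$ otherwise. The construction commutes with algebraic morphisms, and $F^e\simeq F$ if $e\simeq S^0$.
\end{construction}

\begin{proof}[Proof of Theorem~\ref{thm:cube}]
Since $K\times[0,1]$ is homeomorphic to $K$, we may work over $\TT=\Sh(K\times[0,1])$. Let $\pi\colon K\times[0,1]\to K$ be the projection, and put $Z=K\times\{0\}$ and $U=K\times(0,1]$. Let $e_Z$ be the direct image of $S^0$ from $Z$, and let $e_U=1\sqcup U$ be the extension of $S^0$ from $U$ by the base point. Then $e=e_Z\vee e_U$ restricts to $S^0$ on both $Z$ and $U$. Collapsing $e_U$ defines an endomorphism $\varepsilon$ of $e$ that is the identity over $Z$ and null over $U$.

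Take $F$ as in Lemma~\ref{lem:cube}, and let $G=(\pi^*F|_P)^e$ be the system from Construction~\ref{constr:twist}. It is classified by a morphism $\TT\to\YY$. Define $g$ to be the projection
\[
\XX'=\XX\times_\YY\TT\to\TT.
\]
By Proposition~\ref{prop:mono}, $g$ is a monomorphism and satisfies~(2).

Over $Z$ and over $U$, the system $G$ agrees with $\pi^*F|_P$ and therefore extends to $\Q$. Hence the inclusions of $\Sh(Z)$ and $\Sh(U)$ both factor through $g$. After any base change, these are still a closed subtopos and its open complement, and restriction to such a pair is jointly conservative. This proves~(1).

Suppose that $g$ is an equivalence. Then $G$ extends to a $\Q$-system $\bar G$. Choose $a<c<b$ with $\chi(a)=\chi(b)=0$ and $\chi(c)=1$. We find
\[
\pi^*F(a,b)\simeq G(a,b)\simeq G(a,c)\wedge\bar G(c,b)\simeq e\wedge\pi^*F(a,c)\wedge\bar G(c,b).
\]
Thus $\varepsilon$ induces an endomorphism of $\pi^*F(a,b)$ that is the identity over $K\times\{0\}$ and null over $K\times\{1\}$. The functor $\pi^*$ is fully faithful by homotopy invariance~\cite[\S~A.2]{HA}, so these two restrictions are homotopic. The identity of $F(a,b)$ is therefore null, which contradicts Lemma~\ref{lem:cube}. This proves~(3), and the failure of descent follows from Remark~\ref{rem:mono}.
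\end{proof}

\begin{remark}
Our examples depend on the presence of non-trivial $\infty$-connected objects. We do not know whether $\Def(f)$ is the whole domain for every monomorphism $f$ of hypercomplete $\infty$-topoi.
\end{remark}

\appendix
\numberwithin{equation}{section}
\section{The \texorpdfstring{$\infty$}{infinity}-topos of families of Lie algebras}\label{app:Lie}
In this appendix we prove Proposition~\ref{prop:model}. Let $\VV$ be the unbounded derived $\infty$-category of $\Z$-graded rational vector spaces. We call the extra grading the \emph{weight}. Let $\LL$ be the $\infty$-category of Lie algebras in $\VV$. It is pointed and presentable. The forgetful functor $\LL\to\VV$ is conservative and preserves limits and sifted colimits, and we denote its left adjoint by $\Free$.

Let $\Fam(\LL)$ be the presentable $\infty$-category of pairs $(A,L)$, where $A$ is a space and $L\colon A\to\LL$ is a functor. A morphism $(A,L)\to(A',L')$ consists of maps $\varphi\colon A\to A'$ and $L\to L'\varphi$. We identify $\LL$ with the families over the point. Finite limits are computed on base spaces and then pointwise. The colimit of a diagram $(A_j,L_j)$ has base $\colim_jA_j$, and its value at a point $x$ is the colimit of the $L_j(y)$ over the weakly contractible $\infty$-category of pairs $(j,y)$ with $y$ in the fibre of $A_j$ over $x$.

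\begin{proposition}\label{prop:topos}
The $\infty$-category $\Fam(\LL)$ is an $\infty$-topos.
\end{proposition}

By~\cite{Hoy}, the families in a presentable $\infty$-category form an $\infty$-topos if all weakly contractible colimits in that $\infty$-category are van Kampen. We verify this condition with the help of two lemmas.

\begin{lemma}\label{lem:free}
For $V,W\in\VV$, the product $\Free(V)\times\Free(W)$ is naturally the cofibre in $\LL$ of the map $\Free(V\otimes W)\to\Free(V\oplus W)$ given by the bracket.
\end{lemma}
\begin{proof}
The enveloping algebra functor preserves colimits, carries products to tensor products, and is conservative by the Poincar\'e--Birkhoff--Witt theorem. The claim thus reduces to the standard quasi-free resolution of a tensor product of tensor algebras,
\[
T(V\oplus W\oplus\Sigma(V\otimes W))\xrightarrow{\ \simeq\ }T(V)\otimes T(W),
\]
in which the last generators bound the graded commutators.
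\end{proof}

\begin{lemma}\label{lem:product}
For $F\in\LL$, the functor $F\times-\colon\LL\to\LL$ preserves weakly contractible colimits. Consequently, $\Fam(\LL)$ is cartesian closed.
\end{lemma}
\begin{proof}
For the first claim it suffices to show that $F\times-\colon\LL\to\LL_{F/}$ preserves all colimits. It preserves the initial object and sifted colimits, so we need only consider the map
\[
(F\times L)\sqcup_F(F\times L')\to F\times(L\sqcup L').
\]
Both sides preserve sifted colimits in $F$, $L$ and $L'$, so we may assume that all three are free. Let $F=\Free(V)$. By Lemma~\ref{lem:free}, $F\times\Free(W)$ is the pushout of
\[
F\longleftarrow F\sqcup\Free(V\otimes W)\longrightarrow F\sqcup\Free(W).
\]
Each term carries direct sums in $W$ to coproducts in $\LL_{F/}$, which gives the first claim. By the description of colimits in $\Fam(\LL)$, products there now preserve colimits in each variable. The second claim follows from the adjoint functor theorem.
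\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:topos}]
Equip $\LL$ with the cartesian monoidal structure. Taking loop objects and fibres gives equivalences
\[
\Omega\colon\LL\simeq\Mon(\LL),\qquad \operatorname{fib}\colon\LL_{/L}\simeq\LMod_{\Omega L}(\LL),
\]
under which base change corresponds to restriction of actions. Indeed, both functors have left adjoints given by bar constructions. These involve only finite limits and geometric realisations, so the units and counits can be tested in $\VV$, where they are equivalences by stability.

Let $L=\colim_jL_j$ be a weakly contractible colimit. We have to show that
\[
\rho\colon\LL_{/L}\to\lim_j\LL_{/L_j}
\]
is an equivalence. By Lemma~\ref{lem:product}, the forgetful functor from $\Omega L$-modules preserves weakly contractible colimits. The fibre functor $\LL_{/L}\to\LL$ is thus conservative and preserves products and weakly contractible colimits. A second application of Lemma~\ref{lem:product} shows that $\colim_j(E\times_LL_j)\to E$ is an equivalence for every $E\to L$. Hence $\rho$ is fully faithful.

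Since the indexing $\infty$-category is weakly contractible, an object of the target of $\rho$ is a single object $F\in\LL$ with compatible actions of the monoids $\Omega L_j$. Let $\End(F)$ be the endomorphism monoid of $F$ in the cartesian closed $\infty$-category $\Fam(\LL)$. Let $H\in\Mon(\LL)$ be its fibre over the unit of its base space. Actions on $F$ of a monoid $G\in\Mon(\LL)$ correspond to monoid maps $G\to\End(F)$ by~\cite[\S~4.7.1]{HA}. As the base of $G$ is a point, these correspond to monoid maps $G\to H$. Now $\Omega L\simeq\colim_j\Omega L_j$ in $\Mon(\LL)$, so the given actions extend to an action of $\Omega L$. Hence $\rho$ is essentially surjective.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:model}]
Let $\LL_+\subset\LL$ consist of the Lie algebras that vanish in negative weights. It is presentable and closed under limits and colimits, so its weakly contractible colimits are van Kampen as well. Put $\ZZ=\Fam(\LL)$ and $\ZZ_+=\Fam(\LL_+)$. Both are $\infty$-topoi, and the inclusion is a fully faithful algebraic morphism.

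Every truncated map in $\VV$, and hence in $\LL$, is an equivalence. This has two consequences. First, a subobject of $(A,L)$ is its restriction to a union of components of $A$, so $\ZZ_+$ is closed under subobjects. Second, every truncated object of $\ZZ$ has the form $(A,0)$. For $L\in\LL$ we have $\map(L,(A,0))\simeq A\simeq\map(0,(A,0))$, so $L$ is $\infty$-connected in $\ZZ$. It is pointed by the map $0\to L$.

The inclusion $\LL\subset\ZZ$ preserves finite products and pushouts, and therefore smash products. By Lemma~\ref{lem:free} and the pasting law for pushouts,
\[
\Free(V)\wedge\Free(W)\simeq0\sqcup_{\Free(V\otimes W)}0\simeq\Free(\Sigma(V\otimes W)).
\]
Let $\Q(k)$ be a one-dimensional vector space in weight $k$, and set $S(k)=\Free(\Sigma^{-1}\Q(k))$. The last formula gives~(1). The weights that occur in $S(k)$ are positive multiples of $k$, and the weight $k$ does occur. This gives~(2).
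\end{proof}

\begin{thebibliography}{ABFJ20}
\bibitem[AESV01]{AESV} J.~Ad\'amek, R.~El~Bashir, M.~Sobral and J.~Velebil, \emph{On functors which are lax epimorphisms}, Theory Appl. Categ. \textbf{8} (2001).
\bibitem[ABFJ20]{ABFJ} M.~Anel, G.~Biedermann, E.~Finster and A.~Joyal, \emph{A generalized Blakers--Massey theorem}, J. Topol. \textbf{13} (2020).
\bibitem[Hoy19]{Hoy} M.~Hoyois, \emph{Topoi of parametrized objects}, Theory Appl. Categ. \textbf{34} (2019).
\bibitem[Isb66]{Isb} J.~R.~Isbell, \emph{Epimorphisms and dominions}, Proceedings of the Conference on Categorical Algebra (La Jolla, 1965), Springer, 1966.
\bibitem[Joh02]{Joh} P.~T.~Johnstone, \emph{Sketches of an elephant: a topos theory compendium}, Oxford University Press, 2002.
\bibitem[JT84]{JT} A.~Joyal and M.~Tierney, \emph{An extension of the Galois theory of Grothendieck}, Mem. Amer. Math. Soc. \textbf{51} (1984), no.~309.
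\bibitem[Laz68]{Laz} D.~Lazard, \emph{Deux m\'echants contre-exemples}, S\'eminaire Samuel 1967/68: Les \'epimorphismes d'anneaux.
\bibitem[Lur09]{HTT} J.~Lurie, \emph{Higher topos theory}, Annals of Mathematics Studies 170, Princeton University Press, 2009.
\bibitem[Lur17]{HA} J.~Lurie, \emph{Higher algebra}, 2017.
\bibitem[MW22]{MWp} L.~Martini and S.~Wolf, \emph{Presentability and topoi in internal higher category theory}, arXiv:2209.05103.
\bibitem[MW24]{MWc} L.~Martini and S.~Wolf, \emph{Colimits and cocompletions in internal higher category theory}, High. Struct. \textbf{8} (2024).
\bibitem[MV99]{MV} F.~Morel and V.~Voevodsky, \emph{$\mathbb A^1$-homotopy theory of schemes}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{90} (1999).
\bibitem[Qui69]{Qui} D.~Quillen, \emph{Rational homotopy theory}, Ann. of Math. \textbf{90} (1969).
\end{thebibliography}
\end{document}
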